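\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\CE{{\mathcal E}}
\newcommand\fa{{\mathfrak a}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ind{\operatorname{ind}}
\newcommand\ngt{\operatorname{neg}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\wht[1]{{\widehat{#1}}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{The unitary dual of $p$-adic groups in corank two}
\author{Claude}
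\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a unitarity criterion for the representations of a semisimple $p$-adic group whose cuspidal support has corank two. The criterion is the same for all groups, and is explicit in terms of at most two reducibility points. It is complete when the group is tamely ramified and $p$ does not divide the order of the Weyl group, and it gives the unitary dual of every such group of relative rank two. For arbitrary groups and arbitrary $p$, it leaves undecided only the Aubert duals of at most two square integrable representations for each unitary cuspidal datum. We also classify the unitary modules with real central character for the graded Hecke algebras of dihedral type with arbitrary nonnegative parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\begin{small}
\tableofcontents
\end{small}

\section{Introduction}\label{sec:1}

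\subsection{}
Let $G$ be the group of $F$-points of a connected semisimple group over a nonarchimedean local field $F$ of residual characteristic $p$. Every irreducible smooth representation of $G$ is a subquotient of a representation induced from a supercuspidal representation of a Levi subgroup $M$. Its \emph{corank} is the dimension of the split center of $M$. In corank zero every representation is unitary. In corank one, the work of Harish-Chandra and Silberger \cite{Si1,Si2} gives an answer to the unitarity problem which is the same for all groups and depends on a single number, the reducibility point.

In corank two, the problem has been solved one family of groups at a time. The known cases include:
\begin{enumerate}
\item $Sp(4)$ and $GSp(4)$ (\cite{ST}), $U(2,2)$ (\cite{Ko}), $SO(5)$ (\cite{Ma}), and the hermitian quaternionic group of split rank two (\cite{Ha});
\item the split group $G_2$ (\cite{Mu});
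\item symplectic and orthogonal groups of any rank, for which corank three is also known (\cite{Ta2}; see \cite{LLW} for corank four);
\item unipotent representations controlled by a geometric Hecke algebra of type $G_2$ (\cite{Ci1}, with the transfer of unitarity of \cite{BM1,BM2,BC}).
\end{enumerate}
In this paper we give one answer for all groups, which again depends only on corank one reducibility points.

\subsection{}\label{sec:1.2}
Let $P$ be a parabolic subgroup whose Levi factor $M$ has corank two. The space $V=\fa_M^*$ of positive unramified characters of $M$ is a plane. We fix an inner product on it which comes from a Weyl group invariant one. Let $\sigma$ be an irreducible unitary supercuspidal representation of $M$, and set
$$
I(\nu)=i_P^G(\sigma\otimes\nu),\quad \nu\in V,\qquad W=\{w\in N_G(M)/M:\ w\sigma\cong\sigma\}.
$$
Every irreducible representation of corank two is a subquotient of such an $I(\nu)$. It can be hermitian only if $-\nu\in W\nu$.

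The group $W$ is a finite subgroup of $O(V)$. A reflection $s\in W$, with unit normal $n_s$, determines a maximal Levi subgroup $L\supset M$. There is a unique $\kappa_s\ge0$ such that $i_{P\cap L}^L(\sigma\otimes\kappa_sn_s)$ is reducible. Define
\begin{equation}\label{eq:Delta}
\Delta(\nu)=\prod_{s}\big(\kappa_s^2-\langle\nu,n_s\rangle^2\big),
\end{equation}
where the product is over the reflections in $W$.

If no $\kappa_s$ is positive, set $R=0$. Otherwise $W$ is dihedral of order $2m$, with $m\in\{1,2,3,4,6\}$. Let $a,b$ be the values of $\kappa$ on the conjugacy classes of reflections, where $a=b$ if $m$ is odd. For $1\le j\le\lceil m/2\rceil$ and $\varphi_j=(2j-1)\pi/m$, set
\begin{equation}\label{eq:R}
R_j=\begin{cases}\dfrac{\sqrt{a^2+b^2+2ab\cos\varphi_j}}{\sin\varphi_j},&m\text{ even},\\[3mm]
\dfrac{a}{\sin(\varphi_j/2)},&m\text{ odd},\end{cases}
\qquad R=\min_jR_j.
\end{equation}
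We write $\wht\pi$ for the Aubert dual of $\pi$. Our main result has no restriction on $G$ or on $F$.

\begin{theorem}\label{t:main}
Let $\pi$ be an irreducible subquotient of $I(\nu)$, where $\nu\in V$ and $-\nu\in W\nu$.
\begin{enumerate}
\item If $|\nu|\le R$, then $\pi$ is unitary if and only if $\Delta(\nu)\ge0$.
\item If $|\nu|>R$ and $\pi$ is unitary, then $\pi$ or $\wht\pi$ is square integrable.
\end{enumerate}
The square integrable representations which occur for $|\nu|>R$ are in bijection with the indices $j$ such that $R_j>R$. There are at most two of them.
\end{theorem}

\subsection{}
Theorem \ref{t:main} decides the unitarity of every representation of corank two, except for the Aubert duals in (2). Ciubotaru has recently proved that Aubert duality preserves unitarity if $G$ splits over a tamely ramified extension and $p$ does not divide the order of the absolute Weyl group (\cite[Corollary 1.3]{Ci2}). Thus we have:

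\begin{corollary}\label{c:main}
Assume that $G$ splits over a tamely ramified extension and that $p$ does not divide the order of its absolute Weyl group. An irreducible subquotient $\pi$ of $I(\nu)$ is unitary if and only if one of the following holds:
\begin{enumerate}
\item $-\nu\in W\nu$, $|\nu|\le R$, and $\Delta(\nu)\ge0$;
\item $\pi$ or $\wht\pi$ is square integrable.
\end{enumerate}
\end{corollary}

When $G$ has relative rank two, all representations have corank at most two, and we obtain the whole unitary dual in terms of cuspidal data and their reducibility points. This includes the triality forms of $D_4$ for $p\ge5$, and the inner forms of $E_6$ of rank two for $p\ge7$.

For the remaining $p$ we do not prove that the Aubert duals in Theorem \ref{t:main}(2) are unitary. The corollary holds in any Bernstein component for which this is known, for example in the components of a tamely ramified group which have a Kim--Yu type, when $p\neq2$ (\cite[Corollary 1.3]{Ci2}).

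\subsection{}
The proof has two parts. In section \ref{sec:2} we solve the corresponding problem for graded Hecke algebras of dihedral type (Theorem \ref{t:hecke}). Their irreducible modules were studied in \cite{KR}. In type $G_2$, the generic spherical unitary modules for arbitrary parameters, and all unitary modules for the geometric unequal parameters, are in \cite{Ci1}. We use Drinfeld's generators (\cite{RS}) and a form of the Casimir identity of \cite{BCT}. In these generators, the algebra has a subalgebra of index two which is a deformed preprojective algebra of a cyclic quiver (\cite{CH}). Its unitary modules can be found with raising and lowering operators.

In sections \ref{sec:3}--\ref{sec:5} we pass to the group. By \cite{So2}, the relevant category of representations of $G$ is equivalent to a category of graded Hecke algebra modules. We do not assume that this equivalence preserves hermitian forms, and we do not assume that a type exists. We work on $G$ with signature characters, which were introduced in \cite{Vo} and applied to $p$-adic groups in \cite{BM1}. The link with the Hecke algebra is the Euler--Poincar\'e pairing of \cite{SS}. It provides a virtual $K$-type on which the negative index of the hermitian form becomes odd when $|\nu|$ passes $R$.

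\section{Graded Hecke algebras of dihedral type}\label{sec:2}

In this section $m\ge1$ is arbitrary, and all modules are finite dimensional.

\subsection{}\label{sec:2.1}
Let $V$ be a Euclidean plane with orthonormal basis $e_1,e_2$. Extend the inner product bilinearly to $V_\bC$, and use it to regard the symmetric algebra $S(V_\bC)$ as the algebra of polynomial functions on $V$. Let $n_l$ be the image of $e_2$ under the rotation through $\pi l/m$, and let $s_l$ be the reflection with normal $n_l$. If $r$ is the rotation through $2\pi/m$, then $s_l=r^ls_0$. The elements $r^l,s_l$ form a group $W$ of order $2m$. The vectors $n_0,\dots,n_{m-1}$ are a positive system, with simple roots $n_0$ and $n_{m-1}$.

Fix $a,b\ge0$, not both zero, with $a=b$ if $m$ is odd. Set $\kappa_l=a$ for even $l$ and $\kappa_l=b$ for odd $l$. Define $\Delta$, $R_j$ and $R$ by (\ref{eq:Delta}) and (\ref{eq:R}).

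\begin{definition}[\cite{Lu}]
The graded Hecke algebra $\bH$ is the vector space $\bC[W]\otimes S(V_\bC)$, where the two factors are subalgebras and
\begin{equation}\label{eq:rel}
x\cdot s_l-s_l\cdot s_l(x)=2\kappa_l\langle x,n_l\rangle,\qquad x\in V_\bC,\ l\in\{0,m-1\}.
\end{equation}
\end{definition}

The center of $\bH$ is $S(V_\bC)^W$ (\cite{Lu,KR}), so central characters are $W$-orbits in $V_\bC$. We consider only the real ones, that is, orbits of points $\nu\in V$. The algebra $\bH$ is filtered by the degree in $S(V_\bC)$, and its associated graded algebra is $S(V_\bC)\rtimes W$. Set
$$
T(x)=\sum_{l=0}^{m-1}\kappa_l\langle x,n_l\rangle s_l,\qquad \wti x=x-T(x).
$$
A simple reflection $s_l$ permutes the positive roots other than $n_l$. Hence $s_lT(x)s_l=T(s_l(x))+2\kappa_l\langle x,n_l\rangle s_l$, and (\ref{eq:rel}) is equivalent to
\begin{equation}\label{eq:equiv}
w\,\wti x\,w^{-1}=\wti{w(x)},\qquad w\in W,\ x\in V_\bC.
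\end{equation}
Unitary modules are defined by the $*$-operation of \cite{BM2}. It is given by $w^*=w^{-1}$ and $\wti x^{\,*}=-\wti x$ for $x\in V$.

\subsection{}\label{sec:2.2}
Let $\zeta=e^{2\pi i/m}$, $z=e_1+ie_2$, and $\bar z=e_1-ie_2$. Define
$$
u=\bar z-T(\bar z),\qquad d=z-T(z),\qquad \Omega=z\bar z.
$$
The element $\Omega$ is central, and $\Omega(\nu)=|\nu|^2$. We have
$$
rur^{-1}=\zeta u,\qquad rdr^{-1}=\zeta^{-1}d,\qquad s_0us_0=d,\qquad u^*=-d.
$$
For a module $U$ and $k\in\bZ/m$, let $U_k$ be the $\zeta^k$-eigenspace of $r$. The \emph{support} of $U$ is $\{k:U_k\ne0\}$. The operators $u$, $d$ and $s_0$ map $U_k$ to $U_{k+1}$, $U_{k-1}$ and $U_{-k}$ respectively. We view $\bZ/m$ as a cycle, in which \emph{edge $j$} joins $j-1$ to $j$.

Summing a geometric series and using $e^{im\varphi_j}=-1$, we can rewrite (\ref{eq:R}) as
\begin{equation}\label{eq:Rsum}
R_j=\Big|\sum_{l=0}^{m-1}\kappa_le^{il\varphi_j}\Big|.
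\end{equation}
This defines $R_j$ for every edge $j\in\bZ/m$, and $R_{1-j}=R_j$.

\begin{lemma}\label{l:ladder}
In every module $U$, the element $du$ acts on $U_{j-1}$, and the element $ud$ acts on $U_j$, by $\Omega-R_j^2$.
\end{lemma}

\begin{proof}
We expand $\Omega=(d+T(z))(u+T(\bar z))$. Since $s_lu=\zeta^{-l}ds_l$ and $\langle z,n_l\rangle=ie^{\pi il/m}$, the mixed terms cancel:
$$
d\,T(\bar z)+T(z)\,u=\sum_l\kappa_l\big(\langle\bar z,n_l\rangle+\zeta^{-l}\langle z,n_l\rangle\big)ds_l=0.
$$
So $du=\Omega-T(z)T(\bar z)$. Now $T(z)=ifs_0$, where $f=\sum_l\kappa_le^{\pi il/m}r^l$, and $T(\bar z)=T(z)^*$. Therefore $T(z)T(\bar z)=ff^*$, which acts on $U_{j-1}$ by $R_j^2$ because of (\ref{eq:Rsum}). The formula for $ud$ follows by conjugating with $s_0$.
\end{proof}

If $m$ is odd, the sequence $R_1,\dots,R_{\lceil m/2\rceil}$ is strictly decreasing and $R=a$. If $m$ is even, then
$$
2R_j^2=\frac{(a+b)^2}{1-\cos\varphi_j}+\frac{(a-b)^2}{1+\cos\varphi_j}
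$$
is a strictly convex function of $\cos\varphi_j$. So the sequence decreases strictly to its minimum, which it attains at one index or at two consecutive ones, and then increases strictly.

\subsection{}\label{sec:2.3}
By Lemma \ref{l:ladder}, $u^m$ and $d^m$ commute with $r,u,d$. They are interchanged by $s_0$. Therefore
$$
\Phi=u^m+d^m\qquad\text{and}\qquad\Psi=u^md^m=\prod_{j=1}^m(\Omega-R_j^2)
$$
are central. The top degree part of $\Phi$ is $z^m+\bar z^m$, so $\Omega$ and $\Phi$ generate $S(V_\bC)^W$.

\begin{lemma}\label{l:disc}
We have $\Phi^2-4\Psi=(-1)^{m+1}4^m\Delta$. The polynomial $\Phi$ is real on $V$, and $\Phi(-\nu)=(-1)^m\Phi(\nu)$.
\end{lemma}

\begin{proof}
The two sides of the identity have the same top degree part, because
$$(z^m-\bar z^m)^2=-4^m\prod_{l=0}^{m-1} n_l^2\quad\text{in }S(V_\bC).$$
They depend polynomially on $a$ and $b$, so we may assume $ab\ne0$. It is then enough to show that $(u^m-d^m)^2$ vanishes on the $2m$ distinct lines $\langle\nu,n_l\rangle=\pm\kappa_l$. By $W$-invariance, we need only consider the lines $\langle\nu,n_l\rangle=\kappa_l$ with $n_l$ simple.

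For $\nu$ on such a line, $s_l\mapsto1$ and $x\mapsto\langle x,\nu\rangle$ define a character of the subalgebra generated by $s_l$ and $S(V_\bC)$. The induced $\bH$-module $U$ has central character $\nu$, and $\dim U_k=1$ for all $k$. For all but finitely many such $\nu$ we have $\Psi(\nu)\ne0$, and then $u$ is invertible. In this case $u^m$ and $d^m$ act by scalars. The scalars are equal, since $s_0u^ms_0=d^m$. This proves the identity.

It follows that $\Phi^2$ is real and even. The remaining claims follow from the form of the top degree part of $\Phi$.
\end{proof}

In particular, if $m$ is odd, then $-\nu\in W\nu$ if and only if $\Phi(\nu)=0$. If $m$ is even, then $-1\in W$.

\begin{definition}
The lines $\langle\nu,n_l\rangle=\pm\kappa_l$ are called \emph{walls}. A point $\nu\in V$ is called a \emph{vertex} if it lies on a wall and $|\nu|=R_j$ for some $j$.
\end{definition}

By Lemma \ref{l:disc}, the vertices are the points where $\Phi=\Psi=0$. Hence two vertices of the same norm are $W$-conjugate. There is a vertex $\nu_j$ of norm $R_j$. For $1\le j\le m/2$ it is given by
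$$
\langle\nu_j,n_0\rangle=a,\qquad\langle\nu_j,n_{m+1-2j}\rangle=b,
$$
since these two normals form the angle $\pi-\varphi_j$. For $j=(m+1)/2$ it is $an_0$. It follows that $R\ge\max(a,b)$.

\subsection{}\label{sec:2.4}
Let $\nu$ be a vertex. We say that the edge $j$ is \emph{cut} if $R_j=|\nu|$. Removing the cut edges divides the cycle $\bZ/m$ into \emph{arcs}, which are permuted by $k\mapsto-k$.

\begin{proposition}\label{p:irr}
The irreducible $\bH$-modules with central character $\nu\in V$ are as follows.
\begin{enumerate}
\item If $\Delta(\nu)\ne0$, there is one, of dimension $2m$.
\item If $\nu$ lies on a wall and is not a vertex, there are two. Both have $\dim U_k=1$ for all $k$.
\item If $\nu$ is a vertex, there are two with support $A$ for every arc $A=-A$, and one with support $A\cup-A$ for every pair of arcs $A\neq-A$. They have $\dim U_k\le1$, and $u$ and $d$ vanish across the cut edges.
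\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bH^+$ be the subalgebra generated by $r,u,d$. By the proof of Lemma \ref{l:ladder}, it contains $\Omega$, and $[d,u]$ lies in the group algebra of $\langle r\rangle$. Passing to the associated graded algebra, we see that the monomials $u^\alpha d^\beta r^l$ form a basis of $\bH^+$, and that $\bH=\bH^+\rtimes\langle s_0\rangle$. In particular, $\bH^+$ is defined by the commutation relations among $r,u,d$, together with $r^m=1$.

Let $N$ be an irreducible $\bH^+$-module. The elements $\Omega,u^m,d^m$ act on it by scalars $\omega,\lambda,\lambda'$. There are two cases.

Suppose $\lambda\ne0$. Then $u$ is invertible, and for $0\ne v\in N_0$ the vectors $u^kv$, $0\le k<m$, span a submodule by Lemma \ref{l:ladder}. So $\dim N_k=1$ for all $k$, and $N$ is determined by $\omega$ and $\lambda$. The same holds, with $d$ in place of $u$, if $\lambda'\ne0$. We call these modules \emph{cyclic}.

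Suppose $\lambda=\lambda'=0$. Choose $0\neq v\in N_k$ with $dv=0$, and let $h<m$ be maximal with $u^hv\ne0$. The vectors $v,\dots,u^hv$ span a submodule, so they form a basis of $N$. By Lemma \ref{l:ladder}, $\omega=R_k^2=R_{k+h+1}^2$, and irreducibility means that $\omega\ne R_j^2$ for $k<j\le k+h$. So the support of $N$ is an arc. Conversely, the same formulas define one irreducible module for each arc.

If $N$ occurs in an $\bH$-module with central character $\nu$, then $\omega=|\nu|^2$, and $\lambda,\lambda'$ are the roots of $X^2-\Phi(\nu)X+\Psi(\nu)$. By Lemma \ref{l:disc}, the roots are distinct in case (1), equal and nonzero in case (2), and zero in case (3). Conjugation by $s_0$ interchanges $\lambda$ and $\lambda'$, and sends an arc $A$ to $-A$. The proposition now follows from Clifford theory for $\bH^+\subset\bH$.
\end{proof}

\subsection{}\label{sec:2.5}
Fix an index $j_0$ with $1\le j_0\le\lceil m/2\rceil$ and $R_{j_0}=R$. For $1\le j\le m/2$ with $R_j>R$, set
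$$
A_j=\begin{cases}\{1-j,\dots,j-1\},&\text{if }j<j_0,\\ \{j,\dots,m-j\},&\text{if }j>j_0.\end{cases}
$$
By the monotonicity properties at the end of section \ref{sec:2.2}, $A_j$ is an arc for the vertex $\nu_j$, and all its interior edges $j'$ have $R_{j'}>R_j$. At a vertex of norm greater than $R$, an arc which is not of this form has $j_0$ or $1-j_0$ as an interior edge.

\begin{definition}
Let $\nu$ be a vertex with $|\nu|>R$. An irreducible module with central character $\nu$ is \emph{outer} if its support is $A_j$ for some $j$ with $R_j=|\nu|$. Otherwise it is \emph{inner}.
\end{definition}

\begin{theorem}\label{t:hecke}
Let $U$ be an irreducible $\bH$-module with central character $\nu\in V$. Then $U$ is unitary if and only if one of the following holds:
\begin{enumerate}
\item $-\nu\in W\nu$, $|\nu|\le R$, and $\Delta(\nu)\ge0$;
\item $\nu$ is a vertex with $|\nu|>R$, and $U$ is outer.
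\end{enumerate}
\end{theorem}

\begin{proof}
Let $N\subset U$ be an irreducible $\bH^+$-submodule. Since $U$ is a summand of the induced module $N\oplus s_0N$, it is unitary if and only if $N$ is. For an invariant form on $N$, the lines $N_k$ are orthogonal. By Lemma \ref{l:ladder}, the condition $u^*=-d$ gives
\begin{equation}\label{eq:norm}
\|uv\|^2=(R_j^2-|\nu|^2)\|v\|^2,\qquad v\in N_{j-1}.
\end{equation}
Conversely, (\ref{eq:norm}) implies $u^*=-d$ across every edge on which $u\ne0$.

If $N$ belongs to an arc, it is therefore unitary if and only if $R_j>|\nu|$ for all interior edges $j$. This always holds if $|\nu|=R$, and then (1) is satisfied. If $|\nu|>R$, it holds exactly when $U$ is outer.

Let $N$ be cyclic. After conjugating by $s_0$, we may assume $\lambda\neq0$. Then (\ref{eq:norm}) has a positive solution if and only if $|\nu|<R$ and
$$|\lambda|^2=\prod_j(R_j^2-|\nu|^2)=(-1)^m\lambda\lambda',$$
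that is, $\lambda'=(-1)^m\bar\lambda$. Assume $|\nu|<R$. For even $m$, this condition means $\Phi(\nu)^2\le4\Psi(\nu)$, which is $\Delta(\nu)\ge0$. For odd $m$ we have $\Psi(\nu)<0$, so $\lambda$ and $\lambda'$ are real and $\Delta(\nu)>0$. The condition then means $\Phi(\nu)=0$, which is $-\nu\in W\nu$.

Finally, a point of norm $R$ which satisfies (1) is a vertex, by Lemma \ref{l:disc}. So no cyclic module with $|\nu|=R$ satisfies (1).
\end{proof}

\subsection{}\label{sec:2.6}
For $1\le j\le m/2$, define the \emph{index} of an $\bH$-module by
$$
\ind_j(U)=\dim U_{j-1}-\dim U_j.
$$
By Lemma \ref{l:ladder},
\begin{equation}\label{eq:indzero}
\ind_j(U)=0\quad\text{if $U$ has central character $\nu$ and $|\nu|\ne R_j$.}
\end{equation}

\begin{lemma}\label{l:EP}
There is a module $S_j$ with central character $\nu_j$ such that, for every $\bH$-module $U$,
$$\ind_j(U)=\sum_h(-1)^h\dim\Ext^h_\bH(S_j,U).$$
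\end{lemma}

\begin{proof}
The set $\{1-j,\dots,j-1\}$ is a union of arcs for $\nu_j$. Let $S_j$ be a direct sum of irreducible modules whose supports partition it. Every module $S$ has a Koszul resolution with terms $\bH\otimes_{\bC[W]}(S\otimes\bigwedge^hV_\bC)$, see \cite{Ch}. So the alternating sum equals $\sum_h(-1)^h\dim\Hom_W(S_j\otimes\bigwedge^hV_\bC,U)$.

We have $\sum_h(-1)^h\bigwedge^hV_\bC=\Ind_{\langle r\rangle}^W(1-\chi)$, where $\chi(r)=\zeta$. By Frobenius reciprocity, the sum is $\dim U_{1-j}-\dim U_j$, and $\dim U_{1-j}=\dim U_{j-1}$.
\end{proof}

\section{Representations of corank two}\label{sec:3}

We return to the notation of section \ref{sec:1.2}. General references are \cite{Re} for the Bernstein center and the Langlands classification, and \cite{Wa} for intertwining operators. We recall that the standard modules form a basis of the Grothendieck group. The Langlands exponent of a constituent of a standard module is no longer than the exponent of the standard module.

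\subsection{}\label{sec:3.1}
Let $n\in V$ be the unit vector in the direction of a root of $(G,M)$, and let $L\supset M$ be the corresponding maximal Levi subgroup. The normal of every reflection in $W$ is of this form, because a representative of the reflection centralizes a one dimensional split torus in the center of $M$. For $t\in\bR$, set $\rho_t=i^L_{P\cap L}(\sigma\otimes tn)$, and let $\mu(t)$ be Harish-Chandra's $\mu$-function. We use the following facts (\cite[section 5.4]{Si1}, \cite{Si2}, \cite[section 1]{He}).

\begin{enumerate}
\item[(a)] The two standard intertwining operators for $M\subset L$ are regular for $t\ne0$. Their product is a nonzero constant times $\mu(t)^{-1}$, and $\mu(t)\neq0$ for $t\ne0$.
\item[(b)] If $W$ contains no reflection with normal $n$, then every $\rho_t$ is irreducible, and $\mu$ has no real zeros or poles.
\item[(c)] If $W$ contains this reflection, there is $\kappa\ge0$ such that $\rho_t$ is reducible exactly for $t=\pm\kappa$. We have $\kappa>0$ if and only if $\mu(0)=0$. In that case the real poles of $\mu$ are $\pm\kappa$, and they are simple. If $\kappa=0$, there are no real poles.
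\item[(d)] In case (c), $\rho_t$ is hermitian for $t\ne\pm\kappa$, and it is unitary if and only if $|t|<\kappa$. The representation $\rho_\kappa$ has two inequivalent constituents $\delta^+$ and $\delta^-$, both unitary. If $\kappa=0$, both are tempered. If $\kappa>0$, exactly one is square integrable, and we call it $\delta^+$.
\end{enumerate}

\subsection{}\label{sec:3.2}
Let $\CC$ be the category of finite length representations of $G$ whose constituents occur in the representations $I(\nu)$, $\nu\in V$. The roots with $\kappa>0$ define a root system $\Sigma$, and $W=W(\Sigma)\rtimes\Gamma$, where $\Gamma$ preserves a positive system of $\Sigma$.

\begin{theorem}[{\cite[Theorems B and C]{So2}}]\label{t:sol}
There is an equivalence $\CE$ from $\CC$ to the category of finite dimensional modules with real weights over $\bH(\Sigma,\kappa)\rtimes\bC[\Gamma,\natural]$. Here $\bH(\Sigma,\kappa)$ is the graded Hecke algebra of $\Sigma$, and $\natural$ is a $2$-cocycle of $\Gamma$. The equivalence has the following properties.
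\begin{enumerate}
\item $\CE(I(\nu))$ is a principal series module with central character $\nu$.
\item $\CE$ is compatible with the actions of the two centers.
\item If $\Sigma$ has rank two, $\CE$ takes square integrable representations to discrete series modules.
\end{enumerate}
\end{theorem}

In (2), we identify the completion of the Bernstein center at $(M,\sigma\otimes\nu)$ with the completion of $S(V_\bC)^W$ at $\nu$. This property holds by the construction of $\CE$, which is by analytic localization over the center (\cite[sections 6 and 7]{So2}). For (3), $P$ is chosen as in \cite[Theorem C]{So2}. This choice does not affect the constituents of $I(\nu)$.

\emph{In the rest of this section and in section \ref{sec:4}, we assume that $\Sigma\ne\emptyset$.} Then $W$ is dihedral. The group $\Gamma$ fixes a nonzero vector, so it has order at most two and $\natural$ is a coboundary. Choose a positive system for $W$ which contains that of $\Sigma$. In $\bH(\Sigma,\kappa)\rtimes\Gamma$, the elements $\wti x$ satisfy (\ref{eq:equiv}) for all $w\in W$. Hence this algebra is the algebra $\bH$ of section \ref{sec:2}, with parameter zero on the reflections outside $W(\Sigma)$.

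We apply the terms of section \ref{sec:2} (support, index, inner, outer) to objects of $\CC$ by means of $\CE$. The module $\CE(I(\nu))$ is the regular representation of $W$, so $\dim\CE(I(\nu))_k=2$ for all $k$. By Proposition \ref{p:irr}, $I(\nu)$ is irreducible if and only if $\Delta(\nu)\ne0$.

\subsection{}\label{sec:3.3}
The next result expresses the indices in terms of compact subgroups of $G$.

\begin{proposition}\label{p:Ktypes}
For each $1\le j\le m/2$ there are finitely many compact open subgroups $K_\iota\subset G$, irreducible smooth representations $\tau_\iota$ of $K_\iota$, and integers $c_\iota$, such that
\begin{equation}\label{eq:Ktypes}
\ind_j(Y)=\sum_\iota c_\iota\dim\Hom_{K_\iota}(\tau_\iota,Y)\qquad\text{for all }Y\in\CC.
\end{equation}
Moreover, $\ind_j$ vanishes on the objects of $\CC$ which are parabolically induced from a proper Levi subgroup.
\end{proposition}

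\begin{proof}
Consider an algebra which is a finite module over a finitely generated central subalgebra. By the Artin--Rees lemma, the injective hull of a finite dimensional module is a union of finite dimensional modules. So the $\Ext$ groups of finite dimensional modules can be computed in the category of finite dimensional modules. This applies to $\bH$ and, by Bernstein's theory, to the component of $[M,\sigma]$. Hence $\CE$ preserves $\Ext$ groups. By Lemma \ref{l:EP},
$$\ind_j(Y)=\sum_h(-1)^h\dim\Ext^h_G(\CE^{-1}S_j,Y).$$
By \cite[Theorem II.3.1]{SS}, $\CE^{-1}S_j$ has a finite projective resolution whose terms are finite sums of representations compactly induced from finite dimensional representations of compact open subgroups. Frobenius reciprocity gives (\ref{eq:Ktypes}).

If $Y$ is induced, twisting the inducing representation by a positive unramified character does not change the right side of (\ref{eq:Ktypes}). For a large twist, the left side vanishes by (\ref{eq:indzero}).
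\end{proof}

\subsection{}\label{sec:3.4}
Consider a wall $\langle\nu,n\rangle=\kappa$, with $L$ and $\delta^\pm$ as in section \ref{sec:3.1}. Let $n^\perp\in\fa_L^*$ be a unit vector orthogonal to $n$, and let $Q$ be a parabolic subgroup with Levi factor $L$. Set
$$
X_t^\pm=i_Q^G(\delta^\pm\otimes tn^\perp),\qquad t\in\bR.
$$
The hermitian dual of $X^\pm_t$ is $X^\pm_{-t}$. In the Grothendieck group,
\begin{equation}\label{eq:split}
I(\kappa n+tn^\perp)=X_t^++X_t^-.
\end{equation}
For $t\ne0$, the class of $X_t^+$ is that of a standard module with exponent of length $|t|$. The same is true of $X_t^-$ if $\kappa=0$.

\begin{lemma}\label{l:wall}\leavevmode
\begin{enumerate}
\item $\dim\CE(X^\pm_t)_k=1$ for all $k$ and $t$. In particular, $X_t^\pm$ is multiplicity free, and it is irreducible if $\kappa n+tn^\perp$ is not a vertex.
\item If $m$ is even, some element of $N_G(L)$ fixes $\delta^+$ and $\delta^-$ and sends $n^\perp$ to $-n^\perp$.
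\item If $m$ is odd, no element of $N_G(L)$ fixes $\delta^+$ and sends $n^\perp$ to $-n^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
All indices of $X_t^\pm$ vanish by Proposition \ref{p:Ktypes}. So the dimension in (1) does not depend on $k$. It is positive for both signs, so it equals $1$ by (\ref{eq:split}). The rest of (1) follows from Proposition \ref{p:irr}.

If $m$ is even, the reflection with normal $n^\perp$ belongs to $W$. It normalizes $L$ and fixes $\sigma\otimes\kappa n$, so it permutes $\delta^+$ and $\delta^-$. If $\kappa>0$, it fixes the square integrable one. If $\kappa=0$ and it interchanged them, we would have $X_0^+\cong X_0^-$. But $0$ is not a vertex, so $I(0)$ has two inequivalent constituents by Proposition \ref{p:irr}(2). This proves (2).

An element as in (3) can be modified by an element of $L$ so that it fixes the cuspidal support $(M,\sigma\otimes\kappa n)$ of $\delta^+$. It then gives a reflection in $W$ with normal $n^\perp$. Hence $-1\in W$, and $m$ is even.
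\end{proof}

\subsection{}\label{sec:3.5}
Now we identify the outer representations. We use the fact that the discrete series modules of a graded Hecke algebra with real parameters are unitary (\cite[section 7]{So1}).

\begin{proposition}\label{p:ds}
Let $R_j>R$. Exactly one of the two outer representations with support $A_j$ is square integrable. If we call it $\pi_j$, the other is $\wht\pi_j$. Every tempered subquotient of an $I(\nu)$ with $|\nu|>R$ is one of the $\pi_j$.
\end{proposition}

\begin{proof}
A tempered irreducible object of $\CC$ which is not square integrable has $\nu=0$ or $\nu=\kappa n$ for some wall. So it has $|\nu|\le\max(a,b)\le R$.

Thus a tempered $\pi$ with $|\nu|>R$ is square integrable. Then $\pi$ is not properly induced, so $\nu$ is a vertex by Lemma \ref{l:wall}(1). By (\ref{eq:R}), a vertex of norm greater than $R$ exists only if $m\geq3$, and then $\Sigma$ has rank two. So $\CE(\pi)$ is a discrete series module, hence unitary. By Theorem \ref{t:hecke}, $\pi$ is outer.

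A representation with support $A_j$ has $\ind_j=\pm1$. Write it as a combination of standard modules with the same cuspidal support. By Proposition \ref{p:Ktypes}, some tempered $\pi_j$ in this expression has $\ind_j(\pi_j)\ne0$. By the previous paragraph, $\pi_j$ is square integrable and outer, so its support is $A_j$.

The dual $\wht\pi_j$ is irreducible and has the same cuspidal support (\cite{Au}). Since the corank is even, $\wht\pi_j-\pi_j$ is a combination of properly induced representations. So $\wht\pi_j$ has the same indices as $\pi_j$, and therefore the same support. Aubert duality interchanges the cuspidal Jacquet modules for opposite parabolic subgroups. By Casselman's criterion, $\wht\pi_j$ is not square integrable.
\end{proof}

\section{Signature characters}\label{sec:4}

\subsection{}\label{sec:4.1}
We recall the Jantzen filtration, following \cite[section 3]{Vo} and \cite{BM1}. Let $Y_t$, $t\in\bR$, be a family of induced representations, obtained by moving the unramified character along a real line. Assume that $Y_t$ is irreducible for generic $t$, and that there is a nonzero meromorphic family of intertwining operators from $Y_t$ to its hermitian dual.

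Fix $t_1$. The operators define invariant sesquilinear forms. Take their hermitian part, or $i$ times their skew hermitian part, and multiply by a power of $t-t_1$. This gives an analytic family $B_t$ of invariant hermitian forms near $t_1$, with $B_{t_1}\ne0$. The order of vanishing of $B_t$ defines a finite filtration of $Y_{t_1}$ by subrepresentations. Its layers $Y^0,Y^1,\dots$ carry nondegenerate invariant hermitian forms $B^0,B^1,\dots$.

\begin{theorem}[\cite{Vo,BM1}]\label{t:jantzen}
Let $\tau$ be an irreducible smooth representation of a compact open subgroup $K$. For $t$ slightly larger than $t_1$, the signature of $B_t$ on $\Hom_K(\tau,Y_t)$ is the sum of the signatures of the forms $B^h$ on $\Hom_K(\tau,Y^h)$. For $t$ slightly smaller than $t_1$, it is the sum of the signatures of the forms $(-1)^hB^h$.
\end{theorem}

The group $K$ is arbitrary here, because the $Y_t$ can be realized on one space on which the action of $K$ does not depend on $t$. The theorem has two familiar consequences. Unitarity is constant on an interval on which $Y_t$ is irreducible. At an endpoint of an interval of unitary $Y_t$, all constituents are unitary.

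If $m$ is even, this applies to the families $X_t^\pm$, by Lemma \ref{l:wall}(2). Since $-1\in W$, it also applies to $I(\nu)$ along any line which is neither a wall nor a root hyperplane.

\subsection{}\label{sec:4.2}
Fix the expressions (\ref{eq:Ktypes}).

\begin{definition}
Let $B$ be a nondegenerate invariant hermitian form on $Y\in\CC$. Let $q_\iota$ be the number of negative eigenvalues of the form induced by $B$ on $\Hom_{K_\iota}(\tau_\iota,Y)$. Set
$$
\ngt_j(Y,B)=\sum_\iota c_\iota q_\iota.
$$
\end{definition}

By (\ref{eq:Ktypes}), $\ngt_j(Y,B)+\ngt_j(Y,-B)=\ind_j(Y)$. So if $\ind_j(Y)=0$, then:
\begin{equation}\label{eq:parity}
\begin{aligned}
&\ngt_j(Y,B)\equiv\ngt_j(Y,-B)\pmod 2,\\
&\ngt_j(Y,B)=0\quad\text{if $B$ is positive or negative definite.}
\end{aligned}
\end{equation}

\subsection{}\label{sec:4.3}
The following is the main step. Consider a wall as in section \ref{sec:3.4}, and set $t_0=\sqrt{R^2-\kappa^2}$. Thus $|\kappa n+tn^\perp|\le R$ if and only if $|t|\le t_0$.

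\begin{proposition}\label{p:key}
Assume that $m$ is even, and let $X_t$ be either of the families $X_t^+$, $X_t^-$. If $0\le t\le t_0$, all constituents of $X_t$ are unitary. If $t>t_0$, then $X_t$ has a constituent which is not unitary.
\end{proposition}

\begin{proof}
The representation $X_0$ is unitarily induced, and $X_t$ is irreducible for $|t|<t_0$. This gives the first claim. For the second, we show that some $\ngt_j$ becomes odd at $t_0$ and stays odd.

\smallskip
\noindent\emph{Step 1: the family near $t_0$.}
Let $B_t$ be the family of forms near $t_0$, and let $A_t:X_t\to X_{-t}$ be the corresponding intertwining operators. Put $t=t_0+\epsilon$. The Taylor expansions of $X_t$ and $X_{-t}$ modulo $\epsilon^h$ are objects of $\CC$ with a free action of $\bC[\epsilon]/(\epsilon^h)$. Apply $\CE$ and pass to the limit in $h$. We obtain a homomorphism
$$\phi:\mathbf X\longrightarrow\mathbf X'$$
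of $\bH\otimes\bC[[\epsilon]]$-modules. By Lemma \ref{l:wall}(1), each eigenspace $\mathbf X_k$, $\mathbf X'_k$ is free of rank one over $\bC[[\epsilon]]$. By Theorem \ref{t:sol}(2), $\Omega$ acts on both modules by
$$\kappa^2+t^2=R^2+2t_0\epsilon+\epsilon^2.$$

Choose bases of the eigenspaces. Let $\phi_k\in\bC[[\epsilon]]$ be the components of $\phi$. Let $u_j,d_j$ and $u_j',d_j'$ be the components of $u,d$ across the edge $j$ in the two modules. By Lemma \ref{l:ladder},
\begin{equation}\label{eq:edge}
u_jd_j=u'_jd'_j=R^2-R_j^2+2t_0\epsilon+\epsilon^2,\qquad\phi_ju_j=u_j'\phi_{j-1}.
\end{equation}
The point $\kappa n+t_0n^\perp$ is a vertex, and its cut edges are those with $R_j=R$. On the other edges, $u_j$ and $u'_j$ are units.

Let $v_k$ be the order of vanishing of $\phi_k$. Then $\min v_k=0$ and $v_{-k}=v_k$. The $h$-th term of the Jantzen filtration is the image in $X_{t_0}$ of the kernel of $A_t$ modulo $\epsilon^h$. Since $\CE$ is exact, the $h$-th layer has support $\{k:v_k=h\}$.

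\smallskip
\noindent\emph{Step 2: there is $j$ with $1\le j\le m/2$ and $R_j=R$, such that $\ngt_j(X_t,B_t)=\pm1$ for $t$ slightly larger than $t_0$.}

Suppose first that $t_0>0$. We may assume that $B_t$ is positive definite for $t$ slightly smaller than $t_0$. On a cut edge, $u_jd_j$ and $u'_jd'_j$ vanish to order exactly one. So (\ref{eq:edge}) gives $|v_j-v_{j-1}|\le1$ on the cut edges, and $v_j=v_{j-1}$ on the others.

If all $v_k$ were zero, $B_{t_0}$ would be positive definite and $X_{t_0}$ would be semisimple. By Proposition \ref{p:irr}(3), $u_j$ and $d_j$ would both vanish at $\epsilon=0$ on a cut edge. This is impossible, since their product has order one. Hence $|v_j-v_{j-1}|=1$ for some cut edge $j$, and by symmetry we may take $1\le j\le m/2$. Let $N$ be the sum of the odd layers. Then $\ind_j(N)=\pm1$. By Theorem \ref{t:jantzen}, $\ngt_j(X_t,B_t)=\ind_j(N)$ for $t$ slightly larger than $t_0$.

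Suppose now that $t_0=0$. Then $X_0$ is unitary, hence semisimple. On a cut edge, $u_j$ and $d_j$ both vanish at $\epsilon=0$, and their product is $\epsilon^2$. So $u_j$ has order exactly one. The module $\mathbf X'$ is obtained from $\mathbf X$ by the substitution $\epsilon\mapsto-\epsilon$. Using the same bases for both, we have $u_j'(\epsilon)=u_j(-\epsilon)$. Now (\ref{eq:edge}) gives $\phi_j(0)=-\phi_{j-1}(0)$ on the cut edges, and $\phi_j(0)=\phi_{j-1}(0)$ on the others.

The operator $A_0$ is selfadjoint for the inner product of $X_0$, and its eigenvalues are the numbers $\phi_k(0)$. So it is invertible, and its negative eigenspace $N$ has $\ind_j(N)=\pm1$ for every cut edge $j$. Hence $\ngt_j(X_t,B_t)=\pm1$ for small $t$.

\smallskip
\noindent\emph{Step 3: conclusion.}
Let $t_1>t_0$. By (\ref{eq:indzero}), $\ind_j$ vanishes on all subquotients of $X_{t_1}$. By Theorem \ref{t:jantzen} and (\ref{eq:parity}), on both sides of $t_1$ we have
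\begin{equation}\label{eq:sum}
\ngt_j(X_t,B_t)\equiv\sum_h\ngt_j(Y^h,B^h)\pmod 2,
\end{equation}
where $Y^h$ are the layers at $t_1$. So the parity does not change as $t$ increases. By Step 2, the right side of (\ref{eq:sum}) is odd for every $t_1>t_0$.

Suppose that all constituents of $X_{t_1}$ are unitary. They are then hermitian, and they have multiplicity one. An irreducible subrepresentation $Z$ of a layer $Y^h$ cannot be isotropic, since $Y^h/Z^\perp$ would be a second copy of $Z$. Therefore each layer is an orthogonal sum of irreducible representations with definite forms. By (\ref{eq:parity}), the right side of (\ref{eq:sum}) is zero, which is a contradiction.
\end{proof}

\section{The unitary dual}\label{sec:5}

In this section we prove parts (1) and (2) of Theorem \ref{t:main}. The statement about square integrable representations is Proposition \ref{p:ds} if $\Sigma\ne\emptyset$, since $\lceil m/2\rceil\le3$. If $\Sigma=\emptyset$, it is contained in section \ref{sec:5.1}.

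\subsection{The case $\Sigma=\emptyset$}\label{sec:5.1}
Here $R=0$. The representation $I(0)$ is unitary, and $\Delta(0)\ge0$. Let $\nu\ne0$, and let $Q$ be the parabolic subgroup defined by $\nu$, with Levi factor $L$. In the Grothendieck group, $I(\nu)$ is a sum of standard modules $i_Q^G(\tau\otimes\nu)$, where $\tau$ runs over the constituents of the representation of $L$ induced from $\sigma$.

By section \ref{sec:3.1}, the long intertwining operator of $i_Q^G(\tau\otimes t\nu)$ is a product of invertible corank one operators for every $t>0$. So these standard modules are irreducible. If the one for $t=1$ is hermitian, they are all hermitian, by the uniqueness of Langlands data. If it is unitary, they are all unitary, by Theorem \ref{t:jantzen}. This is impossible, because the cuspidal exponents of unitary representations are bounded (\cite{Ta1}).

\subsection{}\label{sec:5.2}
From now on $\Sigma\ne\emptyset$. Let $n$ be the normal of a reflection in $W$, with reducibility point $\kappa$. The representation $I(tn)$ has the same constituents as $i_Q^G(\rho_t)$. Parabolic induction takes definite forms to definite forms, and indefinite forms to indefinite forms. So section \ref{sec:3.1}(d) gives:

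\begin{lemma}\label{l:line}
If $|t|\le\kappa$, all constituents of $I(tn)$ are unitary. If $|t|>\kappa$ and $I(tn)$ is irreducible, it is not unitary.
\end{lemma}

\subsection{The case of odd $m$}\label{sec:5.3}
Here $R=a$, and $-\nu\in W\nu$ means that $\nu=tn$, where $n$ is the normal of a reflection. We have $\Delta(\nu)\ge0$ for $|\nu|\le a$. So Lemma \ref{l:line} proves (1), and it proves (2) when $\Delta(\nu)\ne0$.

Let $|\nu|>a$ and $\Delta(\nu)=0$. Since $\Phi(\nu)=0$, Lemma \ref{l:disc} shows that $\nu$ is a vertex. Hence $m=3$ and $\nu$ is conjugate to $\nu_1$. The constituents of $I(\nu)$ are $\pi_1$, $\wht\pi_1$, and two inner representations. Both $\pi_1$ and $\wht\pi_1$ are hermitian, because Aubert duality commutes with hermitian duality.

Write $\nu=an+tn^\perp$ for a wall through $\nu$, so that $t\ne0$. The Langlands quotients attached to $X_t^+$ and $X_{-t}^+$ are constituents of $I(\nu)$, and each is the hermitian dual of the other. They are inequivalent by Lemma \ref{l:wall}(3). So they are not hermitian, and they must be the two inner representations. This proves (2).

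\subsection{The case of even $m$: points on the walls}\label{sec:5.4}
Let $\Delta(\nu)=0$. If $|\nu|\le R$, all constituents of $I(\nu)$ are unitary, by (\ref{eq:split}) and Proposition \ref{p:key}. If $|\nu|>R$ and $\nu$ is not a vertex, then $X_t^+$ and $X_t^-$ are irreducible, and they are not unitary by the same proposition.

Let $\nu$ be a vertex with $|\nu|>R$. By Proposition \ref{p:ds}, we have to show that no inner representation $N$ is unitary. By Proposition \ref{p:key}, it is enough to find a representation $X_t^\pm$ which contains $N$ and whose other constituents are square integrable. The vertex lies on a wall with parameter $a$ and on a wall with parameter $b$, whose normals are not $W$-conjugate. Write the corresponding decompositions (\ref{eq:split}) as
$$
I(\nu)=X_a^++X_a^-=X_b^++X_b^-.
$$
By (\ref{eq:R}), see also Table \ref{ta:1}, there are two possibilities.

\smallskip
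(i) \emph{$ab>0$, and $|\nu|=R_j$ for exactly one $j\le m/2$.} Then $I(\nu)=\pi_j+\wht\pi_j+N+N'$, where $N$ and $N'$ are the inner representations. By Lemma \ref{l:wall}(1), each of the two decompositions matches $\{\pi_j,\wht\pi_j\}$ with $\{N,N'\}$. We claim that the two matchings are different.

The standard modules $X_a^+$ and $X_b^+$ are distinct. Otherwise their square integrable data would be conjugate, and so the two normals would be $W$-conjugate. Also $X_a^++X_b^+\ne I(\nu)$. Indeed, $I(\nu)$ is a sum of standard modules with exponent of length $|\nu|$, while the exponents of $X_a^+$ and $X_b^+$ are shorter. So $X_b^+$ equals neither $X_a^+$ nor $X_a^-$, which proves the claim. Hence $N+\pi_j$ and $N'+\pi_j$ both occur among $X_a^\pm$, $X_b^\pm$.

\smallskip
(ii) \emph{$m=6$, $ab=0$, and $|\nu|=R_1=R_3$.} Say $b=0$. The irreducible constituents are $\pi_1,\wht\pi_1,\pi_3,\wht\pi_3$, and a single inner representation $N$. By Lemma \ref{l:wall}(1), $X_a^+$ consists of $N$, one of $\pi_1,\wht\pi_1$, and one of $\pi_3,\wht\pi_3$.

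Now $X_b^+$ and $X_b^-$ are distinct standard modules with exponent of length $|\nu|$. Their Langlands quotients are not tempered, and they do not occur in $X_a^+$, whose exponent is shorter. So these quotients are $\wht\pi_1$ and $\wht\pi_3$, and $X_a^+=N+\pi_1+\pi_3$.

\subsection{The case of even $m$: the open cells}\label{sec:5.5}
A \emph{cell} is a connected component of $\{\nu\in V:\Delta(\nu)\ne0\}$. On a cell, $I(\nu)$ is irreducible and hermitian. So it is unitary at all points of the cell or at none.

Suppose that a cell contains a point with $|\nu|\ge R$. The cell is open and convex and contains no line, so it lies in the convex hull of its boundary. Hence the boundary contains a point of norm greater than $R$, and we may take this point not to be a vertex. By section \ref{sec:5.4}, the constituents at that point are not unitary. So the cell is not unitary. This completes the proof of (2). It also proves (1) for $|\nu|=R$, because $\Delta\le0$ on this circle by Lemma \ref{l:disc}.

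It remains to show that a cell which meets the open disc $|\nu|<R$ is unitary if and only if $\Delta>0$ on it. We first check this near the origin.

If $ab>0$, the origin lies in a cell. That cell is unitary and has $\Delta>0$. Suppose instead that $b=0$. Then $m/2$ walls pass through the origin, and the cells adjacent to the origin are $W$-conjugate. The sign of $\Delta$ on them is $(-1)^{m/2}$. For small $t>0$, one of these cells contains $tn_0$ if $m/2$ is even, and one contains $tn_1$ if $m/2$ is odd. By Lemma \ref{l:line}, they are unitary in the first case and not in the second.

Now we cross the walls inside the disc, one at a time. Two cells which are adjacent across a wall with $\kappa=0$ are $W$-conjugate, so neither unitarity nor the sign of $\Delta$ changes. Across a wall with $\kappa>0$, the sign of $\Delta$ changes. We claim that exactly one of the two adjacent cells is unitary.

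Cross the wall transversally at a point of the open disc which lies on no other wall and on no root hyperplane. The hermitian form is given by the long intertwining operator $J_{\bar P|P}$. By section \ref{sec:3.1}(a)--(c), $J_{\bar P|P}$ and $J_{P|\bar P}$ are regular at this point, and their product is a scalar with a simple zero. Neither operator vanishes (\cite[IV.1]{Wa}). So the Jantzen filtration has exactly two nonzero layers, $Y^0$ and $Y^1$.

By (\ref{eq:split}) and Lemma \ref{l:wall}(1), these layers are the irreducible representations $X_t^+$ and $X_t^-$, in some order. They are unitary by Proposition \ref{p:key}, so $B^0$ and $B^1$ are definite. By Theorem \ref{t:jantzen}, the form on $I(\nu)$ is definite on exactly one side of the wall. This proves the claim, and completes the proof of Theorem \ref{t:main}.\qed

\section{Examples}\label{sec:6}

\subsection{The radii}
Table \ref{ta:1} lists the numbers $R_j^2$. The last column gives the indices $j$ of the square integrable representations $\pi_j$ outside the disc $|\nu|\le R$. For $m=6$ we have used $R_3^2-R_2^2=(\sqrt3a-b)(\sqrt3a-3b)$.

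\begin{table}[h]
\caption{The radii, for $a\ge b\ge 0$ and $a>0$.\label{ta:1}}
\small
\begin{tabular}{|c|l|c|c|c|}
\hline
$m$&$R_j^2$&Condition&$R$&$j$ with $R_j>R$\\
\hline
$1$&$R_1^2=a^2$&&$R_1$&none\\
\hline
$2$&$R_1^2=a^2+b^2$&&$R_1$&none\\
\hline
$3$&$R_1^2=4a^2,\ R_2^2=a^2$&&$R_2$&$1$\\
\hline
$4$&$R_1^2=2(a^2+b^2+\sqrt2ab)$&$b>0$&$R_2$&$1$\\
&$R_2^2=2(a^2+b^2-\sqrt2ab)$&$b=0$&$R_1=R_2$&none\\
\hline
$6$&$R_1^2=4(a^2+b^2+\sqrt3ab)$&$a<\sqrt3b$&$R_3$&$1,2$\\
&$R_2^2=a^2+b^2$&$a=\sqrt3b$&$R_2=R_3$&$1$\\
&$R_3^2=4(a^2+b^2-\sqrt3ab)$&$a>\sqrt3b$&$R_2$&$1,3$\\
\hline
\end{tabular}
\end{table}

\subsection{Classical groups}
Let $m=4$, with walls $x_1=\pm\alpha$, $x_2=\pm\alpha$ and $x_1\pm x_2=\pm1$. Table \ref{ta:1} gives $R^2=\alpha^2+(\alpha-1)^2$. Assume $\alpha>1$. In the chamber $0\le x_1\le x_2$, the unitary cells are
$$
x_1+x_2<1\qquad\text{and}\qquad x_1+1<x_2<\alpha.
$$
All constituents at $(\alpha-1,\alpha)$ are unitary, and the only vertex outside the disc is $(\alpha,\alpha+1)$. This is the picture found in \cite{Ta2}.

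\subsection{Triality groups}
Let $G$ be a quasisplit triality form of $D_4$, and let $M$ be the maximal torus of a Borel subgroup. The relative root system has type $G_2$, and $\sigma$ is a unitary character. Normalize the inner product so that the absolute roots have squared length $2$.

Let $s_\beta\in W$ be the reflection in a relative root $\beta$. Its reducibility point is $0$ if $\sigma\circ\beta^\vee$ is nontrivial. Otherwise it is $\sqrt{1/2}$ if $\beta$ is long, and $\sqrt{3/2}$ if $\beta$ is short. So Corollary \ref{c:main} gives an explicit list of the unitary subquotients of all minimal principal series of $G$, for $p\ge5$.

For example, if $\sigma$ is trivial, then $R^2=2$ and $R_1^2=14$. The only unitary representations outside the disc are the Steinberg and trivial representations. The picture is the same as for split $G_2$, in agreement with \cite{BC}.

If $\sigma$ is fixed by the whole relative Weyl group, and is trivial on the coroots of the long roots only, then $R^2=1/2$ and no open cell is unitary. The unitary parameters in the disc are the points of three diameters. Outside the disc there are four unitary representations, $\pi_1,\pi_3,\wht\pi_1,\wht\pi_3$, and they have the same cuspidal support.

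\end{document}
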